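\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[A short proof of the logarithmic length criterion]
{A short proof of the logarithmic length criterion \\ for spectral synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov, Belov and Kulikov proved that, for a class of exponential systems whose
generating function is concentrated on lacunary intervals, hereditary completeness
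holds exactly when these intervals have infinite logarithmic length. We give short
elementary proofs of both implications, under slightly weaker hypotheses. One rests on
the residue theorem for a rational function. The other is obtained by evaluating a
known identity at one point of each of a sequence of intervals.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complete and minimal sequence $\{v_n\}$ in a separable Hilbert space,
together with its biorthogonal sequence $\{w_n\}$. Every set of indices $A$ produces a
{\it mixed system} $\{v_n\}_{n\in A}\cup\{w_n\}_{n\notin A}$. When all mixed systems are
complete, $\{v_n\}$ is said to be {\it hereditarily complete}. By the work of
A.~Markus \cite{markus}, this is the property of eigenvectors which governs spectral
synthesis for compact operators.

\subsection{Exponential systems}
Throughout the paper $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ is complete and minimal in
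$L^2(-\pi,\pi)$, and $\Lambda\subset\Cm\setminus\Z$. A theorem of R.~Young \cite{young}
says that the biorthogonal system is complete as well. A.~Baranov, Yu.~Belov and
A.~Borichev \cite{bbb} showed that a mixed system may nevertheless be incomplete, and
that its defect never exceeds one. Counterexamples in weighted spaces were recently
given by A.~Semenov \cite{sem}.

Conditions for hereditary completeness are stated in terms of the {\it generating function}
$$
G(z)=\lim_{r\to\infty}\prod_{\lambda\in\Lambda,\ |\lambda|<r}\Big(1-\frac z\lambda\Big),
\qquad G(0)=1.
$$

\subsection{Logarithmic length}
Fix intervals
\begin{equation}
\label{inter}
I_k=[\rho_k-d_k,\rho_k+d_k],\qquad 0<d_k\le \rho_k/10,\qquad \rho_{k+1}\ge2\rho_k,
\end{equation}
and write $g_k=\sum_{n\in I_k}|G(n)|^2$. The main result of A.~Baranov, Yu.~Belov and
A.~Kulikov in \cite{bbk} concerns functions $G$ concentrated on these intervals.
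Hereditary completeness fails if the logarithmic length $\sum_k d_k/\rho_k$ is finite
\cite[Theorem 2.1]{bbk}, and holds if it is infinite \cite[Theorem 4.1]{bbk}.
Theorems \ref{finite} and \ref{infinite} below contain these two statements in full.

In the finite case one needs a function $f$ outside the closed span of a part of the
biorthogonal system. We take the same $f$ as in \cite{bbk}, and Steps 1 and 2 of our
proof follow that paper. There, $f$ is separated from the span by a second vector,
which is found from an infinite linear system by a fixed point argument and verified by
the Phragm\'en--Lindel\"of principle. The constructions in \cite{bbb,sem} also solve
infinite systems of equations. We construct no second vector. The residue theorem gives
an inequality, \eqref{key}, which holds on the span and fails for $f$.

In the infinite case we start from the identity \eqref{ident}, which is taken from
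\cite{bbk} and goes back to \cite[Section 2]{bbb}. The proof in \cite{bbk} first shows
that the constant in this identity is zero. It then builds an orthogonal system of
kernels in an auxiliary Hilbert space, locates their nodes by a weak type inequality,
and applies a result of \cite{bbb} on the zeros of Cauchy transforms. We apply the weak
type inequality directly to the two sums in \eqref{ident}, and all the other steps
become unnecessary. The inequality is needed only for finite sums, where it is the
classical lemma of Boole and Loomis \cite{boole,loomis}; we include its proof. Boole's
lemma was already used in this subject in \cite[Proposition 3.1]{bbb}.

\subsection{Paley--Wiener space}
Let $PW_\pi$ be the space of entire functions of exponential type at most $\pi$ which are
square integrable on $\R$, with the norm of $L^2(\R)$. We use only its textbook
properties (see \cite{lev}). Restriction to $\Z$ is a unitary map of $PW_\pi$ onto
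$\ell^2(\Z)$. If $F\in PW_\pi$ and $F(w)=0$, then $F(z)/(z-w)\in PW_\pi$. Every
$F\in PW_\pi$ satisfies
\begin{equation}
\label{pw}
|F(x+iy)|\le\|F\|e^{\pi|y|},\qquad |F'(x)|\le\pi\|F\|,\qquad
F(iy)=o(e^{\pi|y|}),\quad |y|\to\infty.
\end{equation}

The map $\varphi\mapsto\frac1{2\pi}\int_{-\pi}^\pi\overline{\varphi(t)}e^{izt}\,dt$ takes
$e^{i\lambda t}$ to the reproducing kernel $K_\lambda$ of $PW_\pi$ at $\lambda$. Thus no
nonzero element of $PW_\pi$ vanishes on $\Lambda$. The function $G$ is entire, its zeros
are simple and form the set $\Lambda$, and
$$
G_\lambda(z)=\frac{G(z)}{z-\lambda}\in PW_\pi,\qquad\lambda\in\Lambda
$$
(see \cite[Lecture 18]{lev}). Up to nonzero factors, the mixed systems become
\begin{equation}
\label{mixed}
\{K_\lambda\}_{\lambda\in\Lambda\setminus T}\cup\{G_\lambda\}_{\lambda\in T},
\qquad T\subset\Lambda.
\end{equation}

\subsection*{Organization of the paper}
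Sections \ref{s2} and \ref{s3} treat finite and infinite logarithmic length, and are
independent of each other. The letter $n$ always denotes an integer, and $|E|$ is the
Lebesgue measure of $E$. Constants implicit in $\lesssim$ do not depend on $k$, $n$ or $z$.

\section{Finite logarithmic length}
\label{s2}

The standing hypotheses of this section are those of \cite{bbk}:
\begin{enumerate}
\item[(a)] $\Lambda\subset\R$;
\item[(b)] $\dist(\Lambda,\Z)>0$;
\item[(c)] for some $\ell\ge1$, every interval of length $\ell$ meets $\Lambda$;
\item[(d)] $G(iy)=o(e^{\pi|y|})$ as $|y|\to\infty$.
\end{enumerate}

\begin{theorem}
\label{finite}
Suppose that \textup{(a)--(d)} hold and that the intervals \eqref{inter} satisfy
$\dist(\rho_k,\Z)\ge1/3$. Define
$$
s_k=\sqrt{d_kg_k\rho_k},\qquad
J_k^\pm=\{\rho_k\pm x:\ d_k+s_k\le x\le d_k+2s_k\},\qquad J_k=J_k^-\cup J_k^+.
$$
If
\begin{enumerate}
\item[(i)] $\sum_{n\notin\bigcup_k I_k}|G(n)|^2<\infty$,
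\smallskip
\item[(ii)] $\sum_k s_k\sum_{n\in J_k}|G(n)|^2<\infty$,
\smallskip
\item[(iii)] $s_k\le\rho_k/10$ for all $k$,
\smallskip
\item[(iv)] $\sum_k d_k/\rho_k<\infty$,
\end{enumerate}
then hereditary completeness fails for $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$.
\end{theorem}

A routine bound for lacunary products will be used twice. Note that the discs
$D_k=\{z:|z-\rho_k|<\rho_k/4\}$ are pairwise disjoint.

\begin{lemma}
\label{prod}
Let $x_k,y_k\in[\frac45\rho_k,\frac65\rho_k]$ be finite or infinite sequences with
$\prod_{j\le k}y_j/x_j\le2$ for all $k$. Then $P(z)=\prod_k\frac{1-z/x_k}{1-z/y_k}$ satisfies
$$
|P(z)|\le C_0\quad\Big(z\notin\bigcup_kD_k\Big),\qquad\quad
|P(z)|\le C_0\Big|\frac{z-x_k}{z-y_k}\Big|\quad(z\in D_k),
$$
where $C_0\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
The product converges because $\sum_k1/\rho_k<\infty$. Its $j$th factor equals
$$
\frac{y_j}{x_j}\cdot\frac{z-x_j}{z-y_j}
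=\frac{y_j}{x_j}\Big(1+\frac{y_j-x_j}{z-y_j}\Big)
=1+\frac z{x_j}\cdot\frac{y_j-x_j}{z-y_j}.
$$
For $z\notin D_j$ we have $|z-y_j|\ge|z-\rho_j|/5\ge\max(|z|,\rho_j)/25$. So the modulus
of this factor is at most $\frac{y_j}{x_j}e^{10\rho_j/|z|}$, and also at most
$e^{13|z|/\rho_j}$. Use the first bound when $\rho_j\le|z|$ and the second when
$\rho_j>|z|$. If $z\in D_k$, leave the $k$th factor as it is; the first bound is then
used exactly for $j<k$. By lacunarity the exponents add up to at most $46$, so
$C_0=2e^{46}$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The hypotheses survive the removal of any family of intervals over which
$\sum g_k<\infty$. By (iv) we may therefore remove those with $s_k\le18\ell d_k$, that
is, with $g_k\le(18\ell)^2d_k/\rho_k$. After removing finitely many more and
renumbering, we have
\begin{equation}
\label{small}
L:=\sum_k\frac{d_k}{\rho_k}<\frac1{3C_0^2}.
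\end{equation}
(It will not matter how many intervals remain.) Now $g_k>0$, so $I_k$ contains an
integer. Hence $d_k\ge1/3$ and $s_k>18\ell d_k\ge6\ell$. By (iii),
$I_k\cup J_k\subset D_k$.

\medskip\noindent
{\bf Step 1. Choice of the partition.}
By (c), the middle third of $J_k^+$ contains $\lfloor s_k/(6\ell)\rfloor\gtrsim s_k$
points $t\in\Lambda$ at mutual distances at least $\ell$. By (b), the sum of
$|n-t|^{-2}$ over these points is bounded uniformly in $n$ and $k$. Averaging over $t$,
we find one of them, $t=t_k^+$, for which
\begin{equation}
\label{aver}
\sum_{n\in J_k}\frac{|G(n)|^2}{|n-t|^2}\lesssim\frac1{s_k}\sum_{n\in J_k}|G(n)|^2.
\end{equation}
Select $t_k^-$ in the middle third of $J_k^-$ in the same way. Then
$|t_k^\pm-\rho_k|\le d_k+\frac53s_k\le 2s_k\le\rho_k/5$. Successively put $t_k=t_k^+$ if
$\prod_{j<k}t_j/\rho_j\le1$, and $t_k=t_k^-$ otherwise. By induction,
\begin{equation}
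\label{bal}
\frac45\le\prod_{j\le k}\frac{t_j}{\rho_j}\le\frac65\qquad\text{for all }k.
\end{equation}

Let $T=\{t_k\}$, let $X$ be the closed span of $\{G_t\}_{t\in T}$ in $PW_\pi$, and put
$$
f(z)=G(z)m(z),\qquad m(z)=\prod_k\frac{1-z/\rho_k}{1-z/t_k}.
$$
The function $f$ is entire and $f(0)=1$. Like every element of $X$, it vanishes on
$\Lambda\setminus T$. It is enough to prove that $f\in PW_\pi\setminus X$, since then the
component of $f$ orthogonal to $X$ is a nonzero vector orthogonal to \eqref{mixed}.

\medskip\noindent
{\bf Step 2. $f$ belongs to $PW_\pi$.}
Write $\|F\|_k=\big(\sum_{n\in I_k}|F(n)|^2\big)^{1/2}$. By \eqref{bal}, Lemma \ref{prod}
applies to $m$. On $I_k$ it gives $|m|\le C_0d_k/s_k$, whence
\begin{equation}
\label{fk}
\|f\|_k\le C_0\frac{d_k\sqrt{g_k}}{s_k}=C_0\sqrt{\frac{d_k}{\rho_k}}.
\end{equation}
On $J_k$ it gives $|m(n)|\lesssim s_k/|n-t_k|$, so that
$\sum_{n\in J_k}|f(n)|^2\lesssim s_k\sum_{n\in J_k}|G(n)|^2$ by \eqref{aver}. At all
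other integers $|m(n)|\le7C_0$, because $|n-t_k|\ge s_k/3\ge|t_k-\rho_k|/6$ for
$n\notin J_k$. Thus $\{f(n)\}\in\ell^2(\Z)$ by (iv), (ii) and (i).

Let $f_0\in PW_\pi$ agree with $f$ on $\Z$, and consider the entire function
$U=(f-f_0)/\sin\pi z$. There are arbitrarily large $r\in\N+\frac12$ such that the circle
$|z|=r$ misses all the discs $D_k$. On these circles $|m|\le C_0$ and
$|\sin\pi z|\gtrsim e^{\pi|\ima z|}$. So \eqref{pw}, applied to $f_0$ and to one of the
$G_\lambda$, gives $|U(z)|\lesssim|z|$ there, and $U$ is a polynomial. The imaginary axis
also misses the discs, so $U(iy)\to0$ by (d) and \eqref{pw}. Hence $f=f_0$.

\medskip\noindent
{\bf Step 3. $f$ does not belong to $X$.}
We claim that
\begin{equation}
\label{key}
|F(0)|\le3C_0\sum_k\sqrt{\frac{d_k}{\rho_k}}\,\|F\|_k,\qquad F\in X.
\end{equation}
The right-hand side is a seminorm bounded by $3C_0\sqrt L\,\|F\|$. So we may assume that
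$F=GR$, where $R(z)=\sum_{k\le N}c_k/(z-t_k)$. Let $n_k$ minimize $|R|$ on $I_k\cap\Z$.
Then $\sqrt{g_k}\,|R(n_k)|\le\|F\|_k$. Put
$$
Q(z)=\prod_{k\le N}\frac{1-z/t_k}{1-z/n_k}.
$$
By \eqref{small} and \eqref{bal} we have $\prod_{j\le k}n_j/t_j\le\frac54e^L<2$, and
Lemma \ref{prod} yields
$$
\frac{|\Res_{n_k}Q|}{n_k}\le C_0\frac{|n_k-t_k|}{n_k}\le3C_0\frac{s_k}{\rho_k}
=3C_0\sqrt{\frac{d_k}{\rho_k}}\,\sqrt{g_k}.
$$
The zeros of $Q$ cancel the poles of $R$. The rational function $R(z)Q(z)/z$ is
$O(|z|^{-2})$ at infinity, so its residues add up to zero:
$$
F(0)=R(0)=-\sum_{k\le N}\frac{\Res_{n_k}Q}{n_k}\,R(n_k).
$$
This proves \eqref{key}. If $f$ were in $X$, then \eqref{key} and \eqref{fk} would give
$1\le3C_0^2L$, contrary to \eqref{small}.
\end{proof}

\begin{remark}
Theorem 2.1 of \cite{bbk} has the further hypothesis $G(\rho_k)\ne0$, which was not
needed here.
\end{remark}

\section{Infinite logarithmic length}
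\label{s3}

Conditions (a)--(d) are not assumed in this section.

\begin{theorem}
\label{infinite}
Let $\Lambda\cap\Z=\emptyset$ and let $I_k$ be as in \eqref{inter}. Suppose that there
are a constant $C\ge1$ and measurable sets $E_k\subset I_k$ with $|E_k|\ge d_k/C$ such that
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{n\notin I_k}\frac{|G(n)|^2}{|n-\rho_k|}\le C\frac{g_k}{d_k}$
for all $k$,
\smallskip
\item[(ii)] $\sqrt{g_k/d_k}\le C|G(x)|$ for all $k$ and all $x\in E_k$,
\smallskip
\item[(iii)] $\sum_kd_k/\rho_k=\infty$.
\end{enumerate}
Then hereditary completeness holds for $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$.
\end{theorem}

Theorem 4.1 of \cite{bbk} is the case $E_k=I_k$, with the additional hypothesis
$\sum_n(|G(n)|^2+|G(n)|)/(|n|+1)<\infty$.

We begin with a local form of the Boole--Loomis inequality.

\begin{proposition}
\label{weak}
Let $I=[\rho-d,\rho+d]$ with $d>0$, let $0<\eta\le1$, and let $c_n\in\Cm$ satisfy
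$A:=\sum_n|c_n|/(|n-\rho|+d)<\infty$. Then
$$
\Big|\sum_n\frac{c_n}{x-n}\Big|\le\frac{100A}\eta
$$
for all $x\in I\setminus\Z$ outside a set of measure at most $\eta d$.
\end{proposition}

\begin{proof}
First let $u(x)=\sum_{j=1}^p\mu_j/(x-a_j)$ with $\mu_j>0$ and $a_1<\dots<a_p$, and let
$\tau>0$. Since $u$ decreases on each interval free of poles, the set $\{u>\tau\}$
consists of $p$ disjoint intervals $(a_j,b_j)$. The $b_j$ are the roots of the monic
polynomial $(1-u(x)/\tau)\prod_j(x-a_j)$, and its coefficient of $x^{p-1}$ shows that
$\sum_j(b_j-a_j)=\sum_j\mu_j/\tau$. The same applies to $-u(-x)$, so
\begin{equation}
\label{boole}
|\{x\in\R:|u(x)|>\tau\}|=\frac2\tau\sum_j\mu_j.
\end{equation}

We may assume that $A>0$. For $x\in I$, the terms with $|n-\rho|>2d$ contribute at most
$3A$, since for them $|x-n|\ge(|n-\rho|+d)/3$. The remaining coefficients satisfy
$\sum|c_n|\le3dA$. Split their real and imaginary parts into positive and negative
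parts, and apply \eqref{boole} with $\tau=24A/\eta$ to each of the four sums. Outside a
set of measure at most $24dA/\tau=\eta d$, the whole series is bounded by
$4\tau+3A\le100A/\eta$.
\end{proof}

Next comes the identity from \cite{bbb,bbk}, with a proof that stays inside $PW_\pi$.

\begin{lemma}
\label{lemid}
Let $f\in PW_\pi$ be nonzero and orthogonal to a system \eqref{mixed}. Put
$$
H(z)=\sum_n\frac{G(n)\overline{f(n)}}{z-n},\qquad h(z)=\sum_n\frac{|f(n)|^2}{z-n}.
$$
Then there is $c\in\Cm$ such that
\begin{equation}
\label{ident}
f(z)H(z)=G(z)\big(c+h(z)\big),\qquad z\in\Cm\setminus\Z.
\end{equation}
\end{lemma}

\begin{proof}
The series $H$ converges since $\{G(n)/(|n|+1)\}\in\ell^2$. For $\lambda\in\Lambda$ we
have $H(\lambda)=-(G_\lambda,f)$, so $fH$ vanishes on $\Lambda$. Since $f\ne0$, the set
$T$ is not empty. Fix $\nu\in T$ and put
$$
\Phi(z)=\sum_n\overline{f(n)}\,\frac{u_n(z)}{z-n},\qquad
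u_n(z)=G_\nu(n)f(z)-f(n)G_\nu(z).
$$
Here $u_n(n)=0$. Computing the norm on $\Z$ and using \eqref{pw}, we get
$$
\Big\|\frac{u_n(z)}{z-n}\Big\|\le|u_n'(n)|+\|u_n\|\le(\pi+1)\|u_n\|
\lesssim|G_\nu(n)|+|f(n)|.
$$
So the series $\Phi$ converges absolutely in $PW_\pi$. From
$\frac{(z-\nu)G_\nu(n)}{z-n}=\frac{G(n)}{z-n}+G_\nu(n)$ and $(G_\nu,f)=0$ we obtain
$$
(z-\nu)\Phi(z)=f(z)H(z)-G(z)h(z).
$$
Thus $\Phi$ vanishes on $\Lambda\setminus\{\nu\}$. For $c=\Phi(\nu)/G'(\nu)$ the function
$\Phi-cG_\nu\in PW_\pi$ vanishes on all of $\Lambda$. Hence it is zero, which is
\eqref{ident}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Suppose that some $f\in PW_\pi$ with $\|f\|=1$ is orthogonal to a system \eqref{mixed}.
Take $H$, $h$ and $c$ from Lemma \ref{lemid}. Put $B_k=[\rho_k/2,2\rho_k]$ and define
$\eps_k>0$ by
$$
\eps_k\frac{d_k}{\rho_k}=\sum_{n\in B_k}|f(n)|^2+\int_{I_k}|f(x)|^2\,dx.
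$$
No point lies in more than three of the $B_k$, so $\sum_k\eps_kd_k/\rho_k\le4$. By (iii),
$\eps_k\to0$ along some subsequence. From now on $k\to\infty$ along this subsequence.

Let $\omega_k(n)=1/(|n-\rho_k|+d_k)$. We always have $\omega_k(n)\le1/d_k$, while
$\omega_k(n)\le2/\max(\rho_k,|n|)$ for $n\notin B_k$. Therefore, by dominated convergence,
\begin{equation}
\label{A1}
\sum_n|n||f(n)|^2\omega_k(n)\le2\eps_k+2\sum_n|f(n)|^2\min\Big(1,\frac{|n|}{\rho_k}\Big)\to0.
\end{equation}
Likewise $\sum_n|f(n)|^2\omega_k(n)\le(\eps_k+2)/\rho_k$, and
$\sum_n|G(n)|^2\omega_k(n)\le(C+1)g_k/d_k$ by (i). The Cauchy--Schwarz inequality gives
\begin{equation}
\label{A2}
\sum_n|G(n)f(n)|\,\omega_k(n)\lesssim\sqrt{\frac{g_k}{d_k\rho_k}}.
\end{equation}

Take $\eta=1/(4C)$. Using \eqref{A1} and \eqref{A2}, apply Proposition \ref{weak} on
$I_k$ to the series
$$
xh(x)-1=\sum_n\frac{n|f(n)|^2}{x-n}
$$
and to $H(x)$. Also, by Chebyshev's inequality, $|f(x)|^2\le\eps_k/(\eta\rho_k)$ on $I_k$
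outside a set of measure at most $\eta d_k$. The three exceptional sets have total
measure at most $3\eta d_k<|E_k|$. Hence there are points $x_k\in E_k\setminus\Z$ with
$$
x_kh(x_k)\to1,\qquad |H(x_k)|\lesssim\sqrt{\frac{g_k}{d_k\rho_k}},\qquad
|f(x_k)|\lesssim\sqrt{\frac{\eps_k}{\rho_k}}.
$$
The term $n=0$ in (i) shows that $g_k>0$. So \eqref{ident} and (ii) yield
$$
|cx_k+x_kh(x_k)|=x_k\frac{|f(x_k)H(x_k)|}{|G(x_k)|}\lesssim\sqrt{\eps_k}\to0.
$$
Thus $cx_k\to-1$. As $x_k\to\infty$, this is impossible for any $c\in\Cm$.
\end{proof}

\begin{remark}
As noted in \cite[Remark 4.5]{bbk}, a lower bound for $|G|$ on the whole of a long
interval $I_k$ conflicts with condition (c) of Section \ref{s2}. Theorem \ref{infinite}
asks for this bound only on a fixed proportion of $I_k$, so it allows $G$ to have zeros
in $I_k$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{bbb} A. Baranov, Yu. Belov, A. Borichev, Hereditary completeness for systems of
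exponentials and reproducing kernels, {\it Adv. Math.} {\bf 235} (2013), 525--554;
arXiv:1112.5551.

\bibitem{bbk} A. Baranov, Yu. Belov, A. Kulikov, Spectral synthesis for exponentials and
logarithmic length, arXiv:2010.13201.

\bibitem{boole} G. Boole, On the comparison of transcendents, with certain applications to
the theory of definite integrals, {\it Philos. Trans. Roy. Soc. London} {\bf 147} (1857),
745--803.

\bibitem{lev} B. Ya. Levin, {\it Lectures on Entire Functions}, Transl. Math. Monogr.,
vol. 150, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{loomis} L. H. Loomis, A note on the Hilbert transform, {\it Bull. Amer. Math. Soc.}
{\bf 52} (1946), 1082--1086.

\bibitem{markus} A. S. Markus, The problem of spectral synthesis for operators with point
spectrum, {\it Math. USSR-Izv.} {\bf 4} (1970), 670--696.

\bibitem{sem} A. V. Semenov, Hereditary completeness for systems of exponentials in weighted
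$L^2$-spaces, arXiv:2503.18131.

\bibitem{young} R. M. Young, On complete biorthogonal systems, {\it Proc. Amer. Math. Soc.}
{\bf 83} (1981), 537--540.

\end{thebibliography}

\end{document}
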